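\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\e{\varepsilon}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\Re{{\rm Re}\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[On growth for semilinear evolution equations]
{On growth for semilinear evolution equations with compact nonlinearities:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M\"uller, Schnaubelt and Tomilov on
exponential lower bounds for solutions of semilinear evolution equations with
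compact nonlinearities. The theorem is deduced from an elementary estimate for
the distance between an orbit of a single bounded operator and a given sequence
of compact sets. The argument keeps the original constants and raises the
exponent to the essential growth bound, which is the best possible exponent for
every semigroup.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note is concerned with lower bounds for solutions of the problem
\begin{equation}\label{eq}
x'(t)=Ax(t)+K(t,x(t)),\quad t\ge0,\qquad x(0)=z\in X,
\end{equation}
where $A$ is the generator of a $C_0$-semigroup $(T(t))_{t\ge0}$ on a Banach
space $X$ and $K$ is a nonlinear map. By a \emph{solution} we mean a global mild
solution, that is, a continuous function $x:[0,\infty)\to X$ satisfying
\begin{equation}\label{mild}
x(t)=T(t)z+\int_0^tT(t-s)K(s,x(s))\,ds,\qquad t\ge0,
\end{equation}
with a Bochner integral.

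The usual principles of linearized instability, such as that of Shatah and
Strauss \cite{SS}, require $K$ to be of higher order near zero, and their
conclusions are local. If $K$ is compact instead, global conclusions are
possible. Sol\`a-Morales obtained unbounded solutions in this setting from a
result for discrete time; see the account in \cite[Section 1]{MST}. M\"uller,
Schnaubelt and Tomilov \cite{MST} then proved exponential lower bounds which
hold for all large times and a dense set of initial values. Their exponents are
read off from the spectrum or the resolvent of $A$. The proof in \cite{MST}
constructs approximate eigenvectors for all the operators $T(t)$,
$0\le t\le\tau$, at once, and places them in almost orthogonal subspaces defined
by functionals from $D(A^*)$, after a renorming of $X$.

We show that it is enough to work with a single operator $T(h)$. This shortens
the proof and also gives a better exponent, the essential growth bound
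$\omega_e(T)$. The terms used in the next statement are recalled in
Section~\ref{prelim}.

\begin{theorem}\label{main}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, and put
$\alpha=\limsup_{t\to0}\|T(t)\|$. Let $K:[0,\infty)\times X\to X$ map bounded
sets to precompact sets, and let $B=\overline B(y,r)$ for some $y\in X$ and
$r>0$. Suppose that for each $z\in B$ a solution $x(\cdot,z)$ of \eqref{eq} is
given, and that the set
\[
\{x(t,z):\ 0\le t\le\tau,\ z\in B\}
\]
is bounded for every $\tau>0$. Let $a:[0,\infty)\to[0,\infty)$ be a
non-increasing function tending to $0$, and let $t_0\ge0$ satisfy
$a(t_0)<\frac r{2\alpha}$. Then for every real $\omega\le\omega_e(T)$ there is
$z\in B$ such that
\begin{equation}\label{bound}
\|x(t,z)\|\ge a(t)e^{\omega t},\qquad t\ge t_0.
\end{equation}
In particular, this conclusion holds in each of the following cases:
\begin{itemize}
\item[(i)] the resolvent of $A$ exists and is unbounded on $\omega+i\RR$;
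\item[(ii)] $\omega=s_e(A)$;
\item[(iii)] $\omega=s_R(A)$, or $\omega$ is admissible.
\end{itemize}
\end{theorem}

Cases (i) and (ii) give \cite[Theorem 1.1]{MST}, and case (iii) gives the more
general \cite[Theorem 7.6 and Corollary 7.9]{MST}, with the same constant
$\frac r{2\alpha}$. (An exponent equal to $-\infty$ gives a trivial estimate and
is disregarded.) For $\omega=\omega_e(T)$, the estimate is obtained in
\cite[Corollary 7.5]{MST} only along a sequence of times, though for a residual
set of initial values.

On the way we also recover the result for discrete time,
\cite[Theorem 1.2]{MST}. It concerns the recursion
\begin{equation}\label{rec}
x_0(z)=z,\qquad x_{n+1}(z)=Lx_n(z)+K_n(x_n(z)),\quad n\ge0.
\end{equation}

\begin{theorem}\label{maind}
Let $L\in B(X)$, and let each $K_n:X\to X$ map bounded sets to precompact sets.
Let $(a_n)_{n\ge1}$ be a non-increasing sequence tending to $0$, and let
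$y\in X$, $r>0$ and $n_0\ge1$ satisfy $a_{n_0}<\frac r2$. Then there is $z\in X$
with $\|z-y\|<r$ and
\[
\|x_n(z)\|\ge a_nr_e(L)^n,\qquad n\ge n_0.
\]
\end{theorem}

Both theorems follow from one linear statement, Proposition~\ref{avoid}. The
argument differs from that of \cite{MST} in three ways:
\begin{itemize}
\item[(a)] a separated sequence of approximate eigenvectors and the pigeonhole
principle replace the almost orthogonal complements of \cite[Lemma 9.1]{MST};
\item[(b)] the initial value is a series whose tail is handled by the triangle
inequality, so no chains of subspaces have to be constructed;
\item[(c)] continuous time is reduced to discrete time. This removes the second
inductive construction, the renorming, and the admissibility theorem
\cite[Theorem 2.2]{MST} together with its lemmas.
\end{itemize}
No result of \cite{MST} is used. The only non-elementary tools are Mazur's
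theorem on convex hulls and the textbook facts (F1)--(F3) below.

The individual devices have well-known precedents. For $K=0$, lower bounds of
this type go back to M\"uller \cite{Mu88}; see also van Neerven \cite{Ne95} and
the survey \cite{Mu11}, which treats semigroups as well. Summing approximate
eigenvectors with rapidly decreasing coefficients is the usual gliding hump
method of that theory, used for weak orbits in \cite{St2} and \cite{MT}.
Storozhuk \cite{St1} used approximate eigenvectors to rule out attracting compact
sets. Estimating a linear orbit at time $t$ by its value at a slightly later time
is also standard; see \cite[Section 1]{St2}. From \cite{MST} we take the idea of
absorbing the nonlinearity in a compact set by Mazur's theorem
(\cite[Proposition 7.2]{MST}), and our Lemma~\ref{step} is a variant of
\cite[Lemma 4.3(ii)]{MST}.

Section~\ref{prelim} compares the various exponents. Sections~\ref{discrete} and
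\ref{continuous} treat discrete and continuous time, respectively.

Throughout, $X$ is a complex infinite-dimensional Banach space, $B(X)$ is the
algebra of bounded linear operators on $X$, and $\overline B(y,r)$ is the closed
ball with center $y$ and radius $r$. We write $D(A)$ for the domain of $A$,
$\sigma(A)$ for its spectrum, and $R(\lambda,A)=(\lambda-A)^{-1}$.

\section{Preliminaries: essential spectrum and growth bounds}\label{prelim}

\subsection{Fredholm theory}

The essential spectrum $\sigma_e(A)$ of a closed operator $A$ consists of those
$\lambda\in\CC$ for which $\lambda-A$ is not Fredholm. For $L\in B(X)$ it is
non-empty and compact, and we set
$r_e(L)=\max\{|\lambda|:\lambda\in\sigma_e(L)\}$. Let $\|L\|_e$ be the distance
from $L$ to the compact operators. The essential growth bound of a
$C_0$-semigroup is
\[
\omega_e(T)=\lim_{t\to\infty}t^{-1}\ln\|T(t)\|_e\in[-\infty,\infty).
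\]
We use the following classical facts.
\begin{itemize}
\item[(F1)] If a bounded operator has finite-dimensional kernel and closed range,
and is a norm limit of Fredholm operators, then it is Fredholm. This is a
consequence of the local constancy of the index of semi-Fredholm operators,
\cite[Theorem IV.5.17]{Kato}.
\item[(F2)] If $L\in B(X)$ and $\rho>r_e(L)$, then
$\{\lambda\in\sigma(L):|\lambda|\ge\rho\}$ consists of finitely many isolated
points of $\sigma(L)$, and the corresponding Riesz projection has finite rank;
see \cite[Theorem III.19.4]{Mu07} or \cite[IV.1.20]{EN}.
\item[(F3)] One has $r_e(T(t))=e^{\omega_e(T)t}$ for $t>0$. This is the spectral
radius formula in the Calkin algebra; see \cite[Proposition IV.2.10]{EN}.
\end{itemize}

\subsection{Spectral and resolvent bounds}

We recall the exponents used in \cite{MST}. Put
$s_e(A)=\sup\{\Re\lambda:\lambda\in\sigma_e(A)\}$. The number $s_R(A)$ is the
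infimum of all $\omega>s_e(A)$ such that $A$ has only finitely many eigenvalues
on $\omega+i\RR$ and
\begin{equation}\label{res}
\limsup_{|b|\to\infty}\|R(\omega+ib,A)\|<\infty.
\end{equation}
Finally, $\omega\in\RR$ is called \emph{admissible} if, for all $\tau,\e>0$ and
every finite family $y_1^*,\dots,y_k^*\in D(A^*)$, there are a unit vector
$x\in\bigcap_j\Ker y_j^*$ and $\mu\in\omega+i\RR$ with
$\|T(t)x-e^{\mu t}x\|<\e$ for $0\le t\le\tau$.

None of these exponents exceeds $\omega_e(T)$. This follows from the standard
splitting of a semigroup, cf.\ \cite[Theorem V.3.1]{EN}, which we recall in the
proof.

\begin{lemma}\label{compare}
In each of the cases {\rm(i)--(iii)} of Theorem~\ref{main}, one has
$\omega\le\omega_e(T)$.
\end{lemma}

\begin{proof}
Take any real $\omega>\omega_e(T)$. By (F2) and (F3), the Riesz projection $P$ of
$T(1)$ for the part of its spectrum in $\{|\lambda|\ge e^\omega\}$ has finite
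rank. It commutes with every $T(t)$. The restriction of $T(1)$ to $Y=\Ker P$ has
spectral radius less than $e^\omega$. So there are $\gamma<\omega$ and $M\ge1$
with
\begin{equation}\label{split}
\|T(t)x\|\le Me^{\gamma t}\|x\|,\qquad x\in Y,\ t\ge0.
\end{equation}
Thus $A=A_1\oplus A_2$ on $X=PX\oplus Y$, where $A_1$ acts on a
finite-dimensional space and $\|R(\lambda,A_2)\|\le M/(\omega-\gamma)$ for
$\Re\lambda\ge\omega$.

It follows that $\lambda-A$ is Fredholm for $\Re\lambda\ge\omega$, that
$\sigma(A)\cap(\omega+i\RR)$ is finite, and that \eqref{res} holds. Since
$\omega>\omega_e(T)$ was arbitrary, we obtain $s_e(A)\le\omega_e(T)$ and then
$s_R(A)\le\omega_e(T)$. If the resolvent exists on all of $\omega+i\RR$, it is
bounded there by continuity and \eqref{res}. So (i) fails for $\omega$.

To see that $\omega$ is not admissible, let $y_1^*,\dots,y_k^*$ be the
coordinates of the map $P$ in a basis of $PX$ (take $y_1^*=0$ if $P=0$). They
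belong to $D(A^*)$ because $PA=A_1P$ on $D(A)$, and $Y=\bigcap_j\Ker y_j^*$. Fix
$\tau>0$ with $\e:=e^{\omega\tau}-Me^{\gamma\tau}>0$. By \eqref{split}, we have
$\|T(\tau)x-e^{\mu\tau}x\|\ge\e$ for all unit vectors $x\in Y$ and all
$\mu\in\omega+i\RR$.
\end{proof}

\section{Lower bounds for discrete time}\label{discrete}

We first find a vector whose orbit, for a prescribed finite time, stays small in
norm but far from a given precompact set.

\begin{lemma}\label{step}
Let $L\in B(X)$ with $r_e(L)=1$. Let $C\subset X$ be precompact, $N\in\NN$ and
$\e>0$. Then there is a unit vector $u\in X$ such that
\[
\|L^nu\|\le2\quad\text{and}\quad\dist(L^nu,C)\ge\tfrac12-\e,
\qquad 0\le n\le N.
\]
\end{lemma}

\begin{proof}
Take $\lambda\in\sigma_e(L)$ with $|\lambda|=1$. The operator $L-\lambda$ is not
bounded below on any closed subspace of finite codimension. Otherwise it would
have finite-dimensional kernel and closed range, and hence be Fredholm by (F1),
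since $L-s\lambda$ is Fredholm for $s>1$. We can therefore choose, one after
another, unit vectors $u_j\in X$ and norm-one functionals $f_j\in X^*$, $j\ge1$,
with
\[
u_j\in\bigcap_{i<j}\Ker f_i,\qquad\|Lu_j-\lambda u_j\|<\frac1j,
\qquad f_j(u_j)=1.
\]
Then $\|u_i-u_j\|\ge f_i(u_i-u_j)=1$ for $i<j$.

Cover the precompact set $\bigcup_{n=0}^N\lambda^{-n}C$ by finitely many balls of
radius $\e/2$. Each of the concentric open balls of radius $1/2$ contains at most
one $u_j$. So for all large $j$ we have
\[
\dist(\lambda^nu_j,C)\ge\tfrac12-\tfrac\e2,\qquad0\le n\le N.
\]
Since $L^nu_j-\lambda^nu_j\to0$ as $j\to\infty$ for each $n$, we may take $u=u_j$
with $j$ large enough.
\end{proof}

Adding up such vectors, we obtain an estimate for the whole orbit.

\begin{proposition}\label{avoid}
Let $L\in B(X)$ with $r_e(L)>0$, and let $C_0,C_1,\dots$ be non-empty precompact
subsets of $X$. Let $y\in X$ and $r>0$, and let $(a_n)_{n\ge0}$ be a
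non-increasing sequence tending to $0$ with $a_0<\frac r2$. Then there is
$z\in\overline B(y,r)$ such that
\[
\dist(L^nz,C_n)\ge a_nr_e(L)^n,\qquad n\ge0.
\]
\end{proposition}

\begin{proof}
Dividing $L$ by $r_e(L)$ and $C_n$ by $r_e(L)^n$, we may assume that $r_e(L)=1$.
Fix $\e\in(0,\frac18)$ with $a_0\le(\frac12-4\e)r$, and integers
$0=N_0<N_1<\cdots$ with
\[
a_{N_k}\le(\tfrac12-4\e)r\e^k,\qquad k\ge0.
\]
Put $c_k=(1-\e)r\e^k$, so that $\sum_{j\ge k}c_j=r\e^k$.

Let $z_0=y$. Given $z_k$, let $u_k$ be the unit vector provided by
Lemma~\ref{step} for $N=N_{k+1}$ and
$C=\bigcup_{n=0}^Nc_k^{-1}(C_n-L^nz_k)$. Set $z_{k+1}=z_k+c_ku_k$. Then
\begin{equation}\label{ind}
\|L^nu_k\|\le2\quad\text{and}\quad
\dist(L^nz_{k+1},C_n)\ge(\tfrac12-\e)c_k,\qquad 0\le n\le N_{k+1}.
\end{equation}
The vector $z=y+\sum_{k\ge0}c_ku_k$ lies in $\overline B(y,r)$. If
$N_k\le n<N_{k+1}$, then \eqref{ind} yields
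\begin{align*}
\dist(L^nz,C_n)&\ge\dist(L^nz_{k+1},C_n)-\sum_{j>k}c_j\|L^nu_j\|\\
&\ge(\tfrac12-\e)(1-\e)r\e^k-2r\e^{k+1}
\ge(\tfrac12-4\e)r\e^k\ge a_n.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maind}]
We may assume that $r_e(L)>0$. Fix $r'\in(2a_{n_0},r)$, and put
$B=\overline B(y,r')$ and $C_n=\{L^nz-x_n(z):z\in B\}$. Then $C_0=\{0\}$, and
\eqref{rec} gives
\[
C_{n+1}\subset LC_n-K_n(L^nB-C_n).
\]
By induction, every $C_n$ is precompact. Since
$\|x_n(z)\|\ge\dist(L^nz,C_n)$ for $z\in B$, it remains to apply
Proposition~\ref{avoid} to the ball $B$ and the sequence
$(a_{\max\{n,n_0\}})_{n\ge0}$.
\end{proof}

\section{Lower bounds for continuous time}\label{continuous}

To estimate a solution at time $t$, we move it by the \emph{linear} semigroup to
the next point $nh$ of a fine grid. The result differs from $T(h)^nz$ by an
element of a precompact set depending only on $n$, so Proposition~\ref{avoid}
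applies.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{compare}, it suffices to prove \eqref{bound} for real
$\omega\le\omega_e(T)$, and we may clearly assume that $\omega=\omega_e(T)$.
Since $\alpha\ge1$, the number
\[
m=\sup_{0\le s\le h}e^{-\omega s}\|T(s)\|
\]
tends to $\alpha$ as $h\to0$. Fix $h>0$ so small that $m\,a(t_0)<\frac r2$. For
$n\ge0$ put
\begin{align*}
a_n&=m\,a\bigl(\max\{t_0,(n-1)h\}\bigr),\\
C_n&=\{T(nh)z-T(nh-t)x(t,z):\ z\in B,\ 0\le t\le nh\}.
\end{align*}

We check that $C_n$ is precompact. By \eqref{mild}, its elements have the form
\[
-\int_0^tT(nh-s)K(s,x(s,z))\,ds,\qquad z\in B,\ 0\le t\le nh.
\]
By assumption, the vectors $K(s,x(s,z))$ occurring here lie in one compact set
$E$. So the integrands take values in $D=\{T(s)v:0\le s\le nh,\ v\in E\}$, which
is compact as a continuous image of $[0,nh]\times E$. Hence $C_n$ is contained in
$[-nh,0]\cdot\overline{\rm conv}\,D$, and this set is compact by Mazur's theorem.

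By (F3), we have $r_e(T(h))=e^{\omega h}$. Proposition~\ref{avoid} with $L=T(h)$
now gives $z\in B$ such that
\[
\dist(T(nh)z,C_n)\ge a_ne^{\omega nh},\qquad n\ge0.
\]
Let $t\ge t_0$, and choose $n\ge1$ with $(n-1)h\le t\le nh$. Then
$a_n\ge m\,a(t)$. Using the definitions of $m$ and $C_n$, we obtain
\begin{align*}
me^{\omega(nh-t)}\|x(t,z)\|&\ge\|T(nh-t)x(t,z)\|\\
&\ge\dist(T(nh)z,C_n)\ge m\,a(t)e^{\omega nh}.
\end{align*}
This is \eqref{bound}.
\end{proof}

For any $r>0$ one has $a(t_0)<\frac r{2\alpha}$ once $t_0$ is large, so we obtain
the following consequence.

\begin{corollary}\label{dense}
Let $A$, $K$ and $a$ be as in Theorem~\ref{main}, let $\omega_e(T)>-\infty$, and
suppose that the assumption on the solutions holds for every closed ball $B$.
Then for a dense set of initial values $z\in X$ there is a solution $x$ of
\eqref{eq} with $\|x(t)\|\ge a(t)e^{\omega_e(T)t}$ for all sufficiently large
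$t$.
\end{corollary}

We close with two comments on the exponent.

\begin{remark}
Whatever the semigroup, Theorem~\ref{main} fails for each $\omega>\omega_e(T)$,
even for a linear $K$ of finite rank. Indeed, take $P$, $A_1$, $A_2$ and
$\gamma<\omega$ from the proof of Lemma~\ref{compare}, and let $K(t,x)=-cPx$.
Then $A-cP=(A_1-c)\oplus A_2$. If $c>0$ is large, all solutions of \eqref{eq} are
$O(e^{\gamma t})$ by \eqref{split}. So none of them satisfies \eqref{bound} with
$a(t)=(1+t)^{-1}$, for any $t_0$.
\end{remark}

\begin{example}
The bound $\omega_e(T)$ can be strictly larger than $s_R(A)$. Consider the left
translations on $C_0([0,\infty))\cap L^1([0,\infty),e^s\,ds)$. This positive
semigroup has growth bound $0$, while its generator $A$ has spectral bound $-1$;
see \cite[Counterexample IV.2.7]{EN}. By positivity, the resolvent is bounded on
each line $\omega+i\RR$ with $\omega>-1$ (\cite[Theorem 5.3.1]{ABHN}), so that
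$s_R(A)\le-1$. The growth bound is the maximum of $\omega_e(T)$ and the spectral
bound (\cite[Corollary IV.2.11]{EN}), so that $\omega_e(T)=0$. For the generator
$A+\frac12$, Theorem~\ref{main} thus yields exponentially growing solutions,
although $s_R(A+\frac12)<0$.
\end{example}

\end{document}
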